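\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Exponential convergence of a matched layer method\\ for the cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the truncation of the one-dimensional cubic Schr\"odinger equation to a fixed bounded interval when the equation is still nonlinear outside that interval. The transparent boundary condition is first expressed through a Riccati equation for the Weyl function of the exterior. A real stretching of the spectral variable then gives a layer made of $N$ ordinary differential equations at each end point. We prove its stability by the Laplace transform and an energy argument. Finally, by comparing the exact and approximate nonlinear Dirichlet-to-Neumann maps, we bound the error on $[0,T]$ by $C(1+T)^\gamma e^{-c\sqrt N}$ for solutions with dispersive decay. No smallness is required in the defocusing case. In particular, for the pure defocusing equation with arbitrary smooth, compactly supported data, $O(\log^2(T/\epsilon))$ boundary unknowns give accuracy $\epsilon$.
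\end{abstract}

\section{Introduction}

Consider the task of computing, on a bounded interval, a solution of the cubic nonlinear Schr\"odinger (NLS) equation posed on the whole line. This equation models light in Kerr media and Bose--Einstein condensates, and it is a standard test for artificial boundary conditions for nonlinear waves (see the review \cite{AABES} and its bibliography). Waves that have left the interval continue to interact, and the interaction is felt at the end points. A boundary condition that converges on a fixed interval must therefore reproduce a nonlinear exterior problem.

For linear equations the matter is well understood. The Dirichlet-to-Neumann (DtN) map is a convolution in time, and its kernel can be replaced by a short sum of exponentials \cite{AGH,AES,JG}. This and related constructions \cite{HW} need a number of auxiliary unknowns that is polylogarithmic in the final time $T$ and in the inverse of the tolerance. The perfectly matched layer (PML) of B\'erenger \cite{Ber} is the other main tool. Both rely on superposition.

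Two kinds of method exist for the NLS equation. The first approximates the exterior nonlinearity. It includes the conditions of Antoine, Besse and Descombes \cite{ABD} and of Szeftel \cite{Sze}, split conditions \cite{ZXW}, PMLs \cite{Zheng07} and absorbing potentials \cite{SWM}. We know of no theorem that makes their error tend to zero while the truncation stays at a fixed distance. The phase space filter of Soffer and Stucchio \cite{SS} has rigorous error bounds, under the assumption that the solution is nearly a free wave outside the box.

The second kind uses integrability. Boutet de Monvel, Fokas and Shepelsky \cite{BFS} found the exact nonlinear DtN map, and Zheng \cite{Zheng06} turned it into a numerical method (see also \cite{BK}). It requires kernels on a domain that grows with time, so the memory grows with $T$. To our knowledge, it has remained open whether a boundary condition that is local in time can converge to this map at a cost comparable to that of the linear case.

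Our error analysis follows the outline of the time-domain PML analysis of Wei, Yang and Zhang \cite{WYZ}. They fix the real part $s_1=1/T$ of the Laplace variable and stretch the exterior by a \emph{real} factor chosen in terms of $1/s_1$. A real factor preserves coercivity, and convergence follows from a comparison of two DtN operators. If applied to $x$ in the NLS equation, such a stretching would only compress the oscillations that have to be resolved. Our stretching is a logarithmic change of the spectral variable of the Lax pair, along a slightly turned line on which the boundary evolution is damped.

In this paper we obtain in this way an explicit system of $N$ Riccati equations at each end point. We prove that the error is at most $C(1+T)^\gamma e^{-c\sqrt N}$ (Theorem \ref{main} and Corollary \ref{cor}). Inside the interval the equation may contain a potential and a variable nonlinear coefficient, so it need not be integrable. The only hypothesis on the solution is a decay bound, which may be checked on the computed solution. For the pure defocusing equation it holds for data of any size, and the open question above then has a positive answer. The focusing equation is covered for small solutions.

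Several ingredients are known. Riccati evolutions of Weyl functions are classical \cite{SSR}. Recovering boundary values from the large-$p$ behavior of eigenfunctions is due to Degasperis, Manakov and Santini \cite{DMS}, and our formula \eqref{tbc} is a variant of the contour formulas of Fokas and Lenells \cite{FL}. The quadrature in a logarithmic variable is standard \cite{TW}. What is new is the finite closure, the pole-free sector for large data that makes it possible, and the nonlinear stability estimate with only polynomial loss in $T$.

The paper is organized in three further sections. Section \ref{sec2} states the problem and derives its transparent boundary condition (TBC). Section \ref{sec3} introduces the layer and proves its stability and convergence. Section \ref{sec4} lists what remains open.

\section{The nonlinear Schr\"odinger problem}\label{sec2}

Let $\Om=(x_-,x_+)$ be a bounded interval. We consider
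\begin{equation}\label{nls}
iq_t+q_{xx}=V(x)q+2k(x)|q|^2q+f\quad\text{in }\R\times(0,\infty),\qquad q(\cdot,0)=0.
\end{equation}
Here $0\le V\in C_c^\infty(\Om)$ and $f\in C_c^\infty(\Om\times(0,\infty))$. The real function $k$ is smooth and equals a constant $\kappa$ outside $\Om$, with $\kappa=1$ (defocusing) or $\kappa=-1$ (focusing). The equation is $L^2$-subcritical and has a unique solution $q\in C^\infty([0,\infty);\mathcal S(\R))$; see \cite{Caz}.

Initial value problems are included. If $q_0\in C_c^\infty(\Om)$ is prescribed at $t=1$, all time derivatives of the solution at $t=1$ are supported in $\operatorname{supp}q_0$. By Borel's lemma the solution extends smoothly to $t<1$ with support in $\operatorname{supp}q_0\times[1/2,1]$. The extension solves \eqref{nls} with a source $f$ that vanishes for $t\ge1$.

At each end point write $g_0=q$ and $g_1=\pa_nq$, where $\pa_n$ is the outward derivative. We argue at $x_+$; reflection in $x$ gives the same statements at $x_-$. Put $a(t)=(1+t)^{-1/2}$. We say that a function $q$ satisfies $({\rm H}_A)$ on $[0,T]$ if
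\begin{equation}\label{H}
|q|\le Aa\ \text{ on }\overline\Om\times[0,T],\qquad
|g_1|\le Aa^2\ \text{ and }\ \int_0^T|g_1|\,dt\le A\ \text{ at both end points}.
\end{equation}
Constants $C,c>0$ may depend on $\Om,V,k,f$, on the bounds $A,B$ and on the angle $\theta$ introduced below. They never depend on $T$, $p$, $s$, the layer parameters $h,L$ or the exponent $\beta$. Constants $C_T$ may also depend on $T$.

\medskip
\noindent\textbf{The Lax pair.} For $x\ge x_+$, equation \eqref{nls} is the Zakharov--Shabat condition $U_t-W_x+[U,W]=0$ \cite{ZS}, where $p\in\C$ and
\[
U=\begin{pmatrix}p&-q\\-\kappa\bar q&0\end{pmatrix},\qquad
W=i\begin{pmatrix}p^2-\kappa|q|^2&-(pq+q_x)\\-\kappa(p\bar q-\bar q_x)&\kappa|q|^2\end{pmatrix}.
\]
Let $\Phi=(\Phi_1,\Phi_2)^T$ solve $\Phi_t=W|_{x=x_+}\Phi$ with $\Phi(0,p)=e_2:=(0,1)^T$. It is entire in $p$, with $|\Phi|\le C_Te^{C_T|p|^2}$ for $t\le T$. Where it is finite, the Weyl function $M=\Phi_1/\Phi_2$ satisfies
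\begin{equation}\label{ric}
M_t=ip^2M-i(pg_0+g_1)+P,\qquad
P=i\kappa\left[(p\bar g_0-\bar g_1)M^2-2|g_0|^2M\right],\qquad M(0)=0.
\end{equation}
This equation involves only the boundary values.

\begin{lemma}\label{jost}
For $\Rt p\ge0$ and $t\le T$ we have $|\Phi-e_2|\le C_T/(1+|p|)$. If $\kappa=1$, then also $|\Phi_2|^2-|\Phi_1|^2\ge1$.
\end{lemma}

\begin{proof}
For $x\ge x_+$ let $\Psi$ be the bounded solution of the Volterra system
\[
\Psi_1(x)=\int_x^\infty e^{-p(x'-x)}q\Psi_2\,dx',\qquad
\Psi_2(x)=1+\kappa\int_x^\infty\bar q\Psi_1\,dx'.
\]
It is bounded uniformly in $p$ and solves $\Psi_x=U\Psi$. One integration by parts gives $|\Psi-e_2|\le C_T/(1+|p|)$. The function $Z=\Psi_t-W\Psi$ satisfies $Z_x=UZ$ and tends to zero as $x\to\infty$. It therefore solves the homogeneous Volterra system, so $Z=0$. Since $\Psi=e_2$ at $t=0$, we get $\Psi|_{x=x_+}=\Phi$. For $\kappa=1$,
\[
\pa_x(|\Psi_2|^2-|\Psi_1|^2)=-2(\Rt p)|\Psi_1|^2\le0,
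\]
which proves the last claim.
\end{proof}

To first order in $q$, the function $M$ is $\int_0^\infty e^{-px}q(x_++x,t)\,dx$. One may thus think of $1/|p|$ as a depth in the exterior.

\medskip
\noindent\textbf{The damped directions.} On the line $\ell_\phi=\{ie^{-i\phi}\xi:\xi\in\R\}$ we have $\Rt(ip^2)=-|p|^2\sin2\phi$. Fix $0<\theta\le\pi/8$ and set
\[
\nu=ie^{-i\theta},\qquad
S=\bigcup_{\theta/2\le\phi\le3\theta/2}\ell_\phi,\qquad
\Pi=\{p:\Rt(e^{i\theta}p)\ge0\}.
\]
Then $\pa\Pi=\ell_\theta=\nu\R$, and $\Rt(ip^2)\le-c|p|^2$ on $S$.

\begin{lemma}\label{decay}
Let $g_0,g_1$ be continuous on $[0,T]$, with $|g_0|\le Ba$ and $|g_1|\le Ba^2$. Let $p\in S$ and $\xi=|p|>0$, and let $M$ solve \eqref{ric} with $|M|\le2$.

{\rm(i)} We have $|M|\le C\min\{1,a/\xi\}$.

{\rm(ii)} If $g_0,g_1$ are $C^1$ and vanish at $t=0$, and $\xi\ge1$, then $R:=M-g_0/p-g_1/p^2$ satisfies
\begin{equation}\label{Rest}
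|R(t)|\le\frac C\xi\int_0^te^{-c\xi^2(t-t')}\left(1+|\dot g_0|+|\dot g_1|\right)dt'.
\end{equation}
\end{lemma}

\begin{proof}
The term $-2i\kappa|g_0|^2M$ does not change $|M|$, so
\begin{equation}\label{absM}
\frac{d}{dt}|M|\le-c\xi^2|M|+(1+|M|^2)(\xi|g_0|+|g_1|).
\end{equation}
For (i) we may assume $\xi\ge a(t)$. Integrate from $t_0=0$ if $t\le1$, and from $t_0=t/2$ otherwise. Since $a\le\sqrt2\,a(t)$ on $[t_0,t]$,
\[
|M(t)|\le|M(t_0)|e^{-c\xi^2t/2}+C\left(\frac{a(t)}\xi+\frac{a(t)^2}{\xi^2}\right)\le C\frac{a(t)}\xi.
\]
For (ii), use $R_t=ip^2R+P-\dot g_0/p-\dot g_1/p^2$ and $R(0)=0$, and note that $|P|\le C/\xi$ by (i).
\end{proof}

Part of $S$ lies in the left half-plane, where a Weyl function may have poles. The next lemma excludes them for all times. We call $\theta$ \emph{admissible for $A$} if
\begin{equation}\label{adm}
\kappa=1\ \text{ and }\ 8A^2e^{6A^2+2A}\tan2\theta\le1,\qquad\text{or}\qquad
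\kappa=-1,\ \ \theta=\pi/8\ \text{ and }\ A\le A_*,
\end{equation}
where $A_*>0$ is an absolute constant fixed in the proof. For $\kappa=1$ every $A$ has an admissible angle.

\begin{lemma}\label{pole}
Let the solution of \eqref{nls} satisfy $({\rm H}_A)$ on $[0,T]$, and let $\theta$ be admissible for $A$. Then $\Phi_2\ne0$ and $|M|\le1$ on $[0,T]\times(\Pi\cup S)$.
\end{lemma}

\begin{proof}
Let $\kappa=1$ and $Q=|\Phi_2|^2-|\Phi_1|^2$. By Lemma \ref{jost} it suffices to prove $Q>0$ for $0\ne p=p_1+ip_2\in\ell_\phi$ with $0\le\phi\le2\theta$. For such $p$ we have $p_1p_2\ge0$ and $|p_1|\le|p_2|\tan2\theta\le|p_2|$. A direct calculation gives
\begin{equation}\label{Q}
Q_t=4p_1p_2|\Phi_1|^2+4p_1\Imag(\bar g_0\Phi_1\bar\Phi_2),\qquad
\frac d{dt}|\Phi|\le(|p||g_0|+|g_1|)|\Phi|.
\end{equation}
Choose $t_*\in[0,T]$ so that $Aa>|p_2|$ on $[0,t_*)$ and $Aa\le|p_2|$ on $(t_*,T]$. Then $\int_0^{t_*}|g_0|\,dt\le2A^2/|p_2|$. Hence, on $[0,t_*]$, we have $|\Phi|\le e^{3A^2+A}$ and
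\[
Q\ge1-2|p_1|\int_0^{t_*}|g_0||\Phi|^2dt\ge1-4A^2e^{6A^2+2A}\tan2\theta\ge\tfrac12.
\]
After $t_*$ we have $|g_0|\le|p_2|$. As long as $Q>0$, \eqref{Q} then gives
\[
Q_t\ge4p_1p_2|\Phi_1|\left(|\Phi_1|-|\Phi_2|\right)\ge-4p_1p_2Q.
\]
So $Q$ stays positive.

Now let $\kappa=-1$ and $p\in S$. We use $\xi e^{-c\xi^2r}\le Cr^{-1/2}$. As long as $|M|\le1$, \eqref{absM} yields
\[
|M(t)|\le CA\int_0^t\frac{dt'}{\sqrt{(t-t')t'}}+2A\le C_0A,
\]
with $C_0$ absolute. Take $A_*=1/(2C_0)$. Then $|M|\le1/2$ and $\Phi_2\neq0$ on $[0,T]\times S$.

On $\ell_\theta$, Lemma \ref{decay} gives $M=g_0/p+O(|p|^{-2})$, so
\[
\pa_t\log\Phi_2=i\kappa\left[|g_0|^2-(p\bar g_0-\bar g_1)M\right]=O(|p|^{-1}).
\]
Thus $p(\Phi-e_2)$ is bounded on $\ell_\theta$. By Lemma \ref{jost} it is also bounded for $\Rt p\ge0$. The rest of $\Pi$ is a sector of opening $\theta<\pi/2$, and the Phragm\'en--Lindel\"of principle extends the bound to it, uniformly in $t\le T$. Zeros of $\Phi_2$ can therefore enter $\Pi$ neither through $\ell_\theta$ nor from infinity. There are none at $t=0$, so by the argument principle there are none later. The maximum principle gives $|M|\le1$ in $\Pi$.
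\end{proof}

We can now state the TBC. Define
\begin{equation}\label{G}
G(t,p)=\frac p2\left[M(t,p)-M(t,-p)\right]-g_0(t)=\frac p2\left[R(t,p)-R(t,-p)\right].
\end{equation}

\begin{theorem}\label{thm:tbc}
Under the assumptions of Lemma \ref{pole},
\begin{equation}\label{tbc}
g_1(t)=\frac{2e^{-i\theta}}\pi\int_0^\infty G(t,\nu\xi)\,d\xi,\qquad0\le t\le T.
\end{equation}
\end{theorem}

\begin{proof}
The function $p^3R=p^3M-p^2g_0-pg_1$ is holomorphic with polynomial growth in $\Pi$. It is bounded on $\pa\Pi$ by \eqref{Rest}, and hence bounded in $\Pi$. Thus $pM-g_0=g_1/p+O(|p|^{-2})$ in $\Pi$. Deforming the segment from $-\nu r$ to $\nu r$ into a semicircle in $\Pi$, we find
\[
2\nu\int_0^rG(t,\nu\xi)\,d\xi=\int_{-\nu r}^{\nu r}(pM-g_0)\,dp=i\pi g_1+O(1/r).
\]
Let $r\to\infty$.
\end{proof}

\section{The time-domain layer problem}\label{sec3}

We now stretch and truncate the integral in \eqref{tbc}. We then study the DtN operator of the resulting layer on the lines $\Rt s=s_1$, and finally estimate the error.

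\subsection{The layer problem and its well-posedness}

We measure the depth $1/\xi$ by the real stretched coordinate $\hat y=e^y$. Then \eqref{tbc} becomes
\begin{equation}\label{tbcy}
g_1(t)=\frac{2e^{-i\theta}}\pi\int_\R e^{-y}G(t,\nu e^{-y})\,dy.
\end{equation}
Without truncation this layer is exactly matched. We keep the part $|y|\le L$, whose effective thickness is $e^L$, and place a uniform grid on it. Let $0<h\le1$ and $L=Jh\ge1$ with $J$ an integer, and set
\[
\xi_j=e^{-jh},\qquad p_j=\nu\xi_j,\qquad w_j=\frac2\pi h\xi_j>0,\qquad|j|\le J.
\]
The truncated problem is to find $\tilde q$, and functions $M_j^\pm(t)$ at each end point, such that
\begin{equation}\label{layer}
\begin{cases}
i\tilde q_t+\tilde q_{xx}=V\tilde q+2k|\tilde q|^2\tilde q+f,\quad\tilde q(\cdot,0)=0&\text{in }\Om,\\[2pt]
M_j^\pm\text{ solves \eqref{ric} with }p=\pm p_j,\ g_0=\tilde q,\ g_1=\pa_n\tilde q&\text{on }\pa\Om,\\[2pt]
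\displaystyle\pa_n\tilde q=e^{-i\theta}\sum_{|j|\le J}w_j\Big[\frac{p_j}2(M_j^+-M_j^-)-\tilde q\Big]&\text{on }\pa\Om.
\end{cases}
\end{equation}
This is a Robin condition coupled to $N=4J+2$ scalar differential equations per end point. It is local in time. Let $\mathcal X_T=C^1([0,T];H^1(\Om))\cap C([0,T];H^3(\Om))$.

\begin{lemma}\label{local}
Problem \eqref{layer} has a unique maximal solution, which belongs to $\mathcal X_T$ for every $T$ below its existence time. That time can be finite only if $\|\tilde q\|_{L^\infty(\Om)}+\max|M_j^\pm|$ becomes unbounded.
\end{lemma}

\begin{proof}
Write the boundary condition as $\pa_n\tilde q+\alpha\tilde q=b_\pm$ at $x_\pm$. Here $\alpha=e^{-i\theta}\sum w_j$, and $b_\pm$ is linear in the vector $\mathbf M\in\C^{2N}$ of boundary unknowns. Since $\Imag\alpha<0$, the operator $\mathcal A=i\pa_x^2$ with the homogeneous condition is maximal dissipative in $L^2(\Om)$. Its semigroup acts on $D(\mathcal A)$, and hence on the interpolation space $[L^2,D(\mathcal A)]_{1/2}=H^1(\Om)$ \cite{Gri}.

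Choose smooth $\psi_\pm$ for which $(\pa_n+\alpha)\psi_\pm$ equals $1$ at $x_\pm$ and $0$ at $x_\mp$. Put $v=\tilde q-b_+\psi_+-b_-\psi_-$, and replace $\pa_n\tilde q$ by $b_\pm-\alpha\tilde q$ in \eqref{ric}. The system takes the form
\[
(v,\mathbf M)_t=(\mathcal Av,0)+\mathcal G(t,v,\mathbf M),
\]
where $\mathcal G$ is smooth on $H^1(\Om)\times\C^{2N}$ and Lipschitz on bounded sets. Existence, uniqueness and regularity follow from the standard semilinear theory \cite[Section 6.1]{Pazy}. While $\|\tilde q\|_\infty$ and $|\mathbf M|$ stay bounded, $\|\mathcal G\|$ grows at most linearly in $\|v\|_{H^1}$. Gronwall's inequality then excludes blow-up.
\end{proof}

\subsection{A DtN operator for the layer problem}

Apply Duhamel's formula to \eqref{ric}. The forcing term $g_1$ is even in $p$ and cancels from $M_j^+-M_j^-$. The boundary condition in \eqref{layer} therefore reads
\begin{equation}\label{split}
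\pa_n\tilde q+\mathscr B(\pa_t)\tilde q=\mathscr N,\qquad
\mathscr N(t)=e^{-i\theta}\sum_jw_j\frac{p_j}2\int_0^te^{ip_j^2(t-t')}(P_j^+-P_j^-)\,dt'.
\end{equation}
Here $P_j^\pm$ is the term $P$ of \eqref{ric} at $\pm p_j$, and $\mathscr B(\pa_t)$ is the causal convolution with Laplace symbol
\begin{equation}\label{B}
\mathscr B(s)=e^{-i\theta}\sum_jw_j\frac s{s-ip_j^2}=\mu\sum_j\frac{w_j}{z+\xi_j^2/z},\qquad
\mu=\sqrt{-is},\quad z=e^{i\theta}\mu.
\end{equation}
For $\Rt s>0$ we take $-\pi/2<\arg\mu<0$. The exact linear exterior has the symbol $\mu$. Since the stretching is real, the nodes $\xi_j$ and weights $w_j$ are positive, and this gives the following coercivity.

\begin{lemma}\label{symbol}
For $\Rt s>0$ we have $|\mathscr B|\le C|\mu|$ and $\Rt(\mathscr B/\mu)\ge c|\mathscr B/\mu|$. If $e^{-2L}\le s_1\le e^{2L}$ and $\Rt s\ge s_1$, then $|\mathscr B(s)|\ge c\sqrt{s_1}$.
\end{lemma}

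\begin{proof}
Since $|\arg z|\le\pi/2-\theta$, we have
\[
\sin\theta\left(|\mu|+\xi_j^2/|\mu|\right)\le\Rt\left(z+\xi_j^2/z\right)\le\left|z+\xi_j^2/z\right|\le|\mu|+\xi_j^2/|\mu|.
\]
Hence $\Rt(\mathscr B/\mu)$ and $|\mathscr B/\mu|$ are both comparable to $Z=\sum_jw_j|\mu|/(|\mu|^2+\xi_j^2)$, and $Z\le C$ by \eqref{uni}. For the last claim let $m=\min\{|\mu|,e^L\}$, so that $m\ge\sqrt{s_1}\ge e^{-L}$. At least $1/(2h)$ nodes lie in $[m/e,em]$, and each contributes at least $chm/|\mu|$ to $Z$. Thus $|\mathscr B|\ge cm$.
\end{proof}

\begin{lemma}\label{resolvent}
For $\Rt s>0$, the problem
\[
-u''+(V+\mu^2)u=F\ \text{ in }\Om,\qquad\pa_nu+\mathscr B(s)u=\rho_\pm\ \text{ at }x_\pm
\]
has a unique solution, which is holomorphic in $s$. With $D=\|F\|_{L^1(\Om)}+|\rho_+|+|\rho_-|$,
\begin{equation}\label{res}
|\mathscr B(s)|\,\|u\|_{L^\infty(\Om)}+\max_\pm|\pa_nu(x_\pm)|\le CD.
\end{equation}
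\end{lemma}

\begin{proof}
Test the equation with $\bar\mu\bar u/|\mu|$ and take real parts. With $b=\max_\pm|u(x_\pm)|$, Lemma \ref{symbol} gives
\begin{equation}\label{energy}
\frac{\Rt\mu}{|\mu|}\int_\Om\left(|u'|^2+(V+|\mu|^2)|u|^2\right)dx+c|\mathscr B|b^2\le D\|u\|_\infty.
\end{equation}
The form is thus coercive, and the Lax--Milgram theorem gives existence, uniqueness and holomorphy. We claim that
\begin{equation}\label{sup}
\|u\|_\infty\le C\left(b+D/|\mu|\right).
\end{equation}
With $E(x)=e^{-\mu|x|}/(2\mu)$, Green's formula reads
\[
u(x)=\int_\Om E(x-x')(F-Vu)\,dx'+\sum_\pm E(x-x_\pm)(\pa_nu+\mu u)(x_\pm).
\]
Also $|\pa_nu(x_\pm)|\le D+C|\mu|b$. If $|\mu|\ge\|V\|_{L^1}$, the term containing $V$ is at most $\|u\|_\infty/2$, and \eqref{sup} follows. If $|\mu|<\|V\|_{L^1}$, Gronwall's inequality for the Cauchy problem at $x_+$ gives $\|u\|_\infty\le C(b+D)$, which implies \eqref{sup}.

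Combining \eqref{energy}, \eqref{sup} and $|\mathscr B|\le C|\mu|$, we get
\[
|\mathscr B|^2\|u\|_\infty^2\le CD|\mathscr B|\,\|u\|_\infty+CD^2.
\]
This bounds the first term in \eqref{res}. The boundary condition bounds the second.
\end{proof}

In \cite{WYZ} the single line $s_1=1/T$ suffices. Here the nonlinear terms are of critical size on every time scale up to $T$, so we average over $s_1$. For $\beta\ge4$ define
\[
\|v\|_\beta=\|(1+t)^{-\beta}v\|_{L^2(0,T)}.
\]
For boundary quantities we sum over the two end points. From now on we require
\begin{equation}\label{thick}
e^{2L}\ge2\beta(1+T).
\end{equation}
In other words, the effective thickness is at least a multiple of $s_1^{-1/2}$ for $s_1=1/T$.

\begin{lemma}\label{linear}
Assume \eqref{thick}. Let $u\in\mathcal X_T$ with $u(\cdot,0)=0$ satisfy $iu_t+u_{xx}-Vu=F$ in $\Om$ and $\pa_nu+\mathscr B(\pa_t)u=\rho$ on $\pa\Om$. Then
\[
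\sqrt\beta\,\sup_{x}\|au(x,\cdot)\|_\beta+\|\pa_nu\|_\beta\le C\Big(\sup_x\|F(x,\cdot)\|_\beta+\|\rho\|_\beta\Big).
\]
\end{lemma}

\begin{proof}
Extend $u$ beyond $T$ by reflection and a cut-off, and define $F,\rho$ there by the equations. The Laplace transform of $u$ solves the problem of Lemma \ref{resolvent} with data $(-\check F,\check\rho)$. By Lemmas \ref{symbol}, \ref{resolvent} and \ref{causal}, for $x\in\overline\Om$ and $e^{-2L}\le s_1\le e^{2L}$,
\[
\int_0^Te^{-2s_1t}\left(s_1|u(x,t)|^2+|\pa_nu|^2\right)dt\le C\int_0^Te^{-2s_1t}\left(\|F\|_{L^2(\Om)}^2+|\rho|^2\right)dt.
\]
Multiply by $2^{2\beta}s_1^{2\beta-1}e^{-2s_1}/\Gamma(2\beta)$ and integrate over this range of $s_1$. With $\sigma=2s_1(1+t)$, the weight at time $t$ becomes
\[
(1+t)^{-2\beta}\,\frac{\sigma^{2\beta-1}e^{-\sigma}}{\Gamma(2\beta)}\,d\sigma.
\]
The last factor is a probability measure on $(0,\infty)$ with mean and variance $2\beta$. By Chebyshev's inequality it gives mass at least $1/2$ to $[\beta,3\beta]$. By \eqref{thick} this interval lies in the range of integration for all $t\le T$, and on it $s_1\ge\beta a(t)^2/2$. The estimate follows.
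\end{proof}

We turn to the nonlinear part of the DtN operator. The prefix $\delta$ denotes the difference of corresponding quantities.

\begin{lemma}\label{nonlin}
Take two continuous pairs $(g_0,g_1)$ on $[0,T]$ with $|g_0|\le Ba$ and $|g_1|\le Ba^2$. Suppose that the corresponding solutions of \eqref{ric} satisfy $|M_j^\pm|\le2$. Put $v=a|\delta g_0|+|\delta g_1|$ and $r(t,t')=(1+t)/(1+t')$. There is $\lambda=\lambda(B,\theta)>0$ such that
\begin{equation}\label{dM}
|\delta M_j^\pm(t)|\le C\int_0^te^{-c\xi_j^2(t-t')}r(t,t')^\lambda\Big(1+\frac{\xi_j}{a(t')}\Big)v(t')\,dt',
\end{equation}
and, for $\beta\ge2\lambda+2$,
\begin{equation}\label{dN}
\|\delta\mathscr N\|_\beta\le C\beta^{-1/2}\|v\|_\beta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p=\pm p_j$, and write $\xi=\xi_j$ and $m=\min\{1,a/\xi\}$. By Lemma \ref{decay}(i), both solutions are bounded by $Cm$. Since $m\le1$ and $\xi m\le a$,
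\begin{equation}\label{dP}
|\delta P|\le C\left[(\xi a+a^2)m+a^2\right]|\delta M|+C(\xi m^2+am)|\delta g_0|+Cm^2|\delta g_1|
\le\lambda a^2|\delta M|+Cmv.
\end{equation}
Hence
\[
\frac d{dt}|\delta M|\le(-c\xi^2+\lambda a^2)|\delta M|+C(1+\xi/a)v.
\]
As $\int_{t'}^ta^2=\log r(t,t')$, this proves \eqref{dM}.

Insert \eqref{dM} into \eqref{dP}, and use $m\le a/\xi$ and the monotonicity of $a$. With $r=r(t,t')$ and $a'=a(t')$, Fubini's theorem gives
\[
\int_0^te^{-c\xi^2(t-t')}|\delta P|\,dt'
\le C\int_0^te^{-c\xi^2(t-t')}\Big[\frac{a'}\xi+(t-t')r^\lambda(a'^2+\xi a')\Big]v(t')\,dt'.
\]
Multiply by $w_j|p_j|=2h\xi_j^2/\pi$ and sum with the help of \eqref{sums}. Since $a'\sqrt{t-t'}\le r^{1/2}$, we obtain
\[
|\delta\mathscr N(t)|\le C\int_0^tr(t,t')^{\lambda+1/2}\frac{a(t')v(t')}{\sqrt{t-t'}}\,dt'.
\]
Define $v_\beta(1+t)=(1+t)^{-\beta}v(t)$ for $0\le t\le T$, and $v_\beta=0$ elsewhere. The substitution $1+t'=\sigma(1+t)$ yields
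\[
(1+t)^{-\beta}|\delta\mathscr N(t)|\le C\int_0^1\sigma^{\beta-\lambda-1}(1-\sigma)^{-1/2}v_\beta(\sigma(1+t))\,d\sigma.
\]
By Minkowski's inequality,
\[
\|\delta\mathscr N\|_\beta\le C\|v\|_\beta\int_0^1\sigma^{\beta-\lambda-3/2}(1-\sigma)^{-1/2}d\sigma\le C\beta^{-1/2}\|v\|_\beta.\qedhere
\]
\end{proof}

We say that $(u,M_j^\pm)$ is a \emph{$B$-solution with source $F$ and defect $\rho$} if it solves \eqref{layer} on $[0,T]$ with $f$ replaced by $F$ and with $\rho(t)$ added to the right side of the boundary condition, and if
\[
u\in\mathcal X_T,\qquad|u|\le Ba,\qquad|\pa_nu|\le Ba^2,\qquad|M_j^\pm|\le2.
\]
Put $\tn{u}=\sup_x\|au(x,\cdot)\|_\beta+\|\pa_nu\|_\beta$.

\begin{theorem}\label{stab}
For every $B$ there is $\beta\ge\max\{4,2\lambda+2\}$, independent of $T,h,L$, with the following property. If \eqref{thick} holds, then any two $B$-solutions satisfy
\[
\tn{\delta u}\le C\Big(\sup_x\|\delta F(x,\cdot)\|_\beta+\|\delta\rho\|_\beta\Big).
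\]
\end{theorem}

\begin{proof}
Let $E_0=\sup_x\|a\,\delta u(x,\cdot)\|_\beta$ and $E_1=\|\pa_n\delta u\|_\beta$. The difference of the interior cubic terms is at most $Ca^2|\delta u|\le Ca|\delta u|$. By \eqref{split} and Lemmas \ref{linear} and \ref{nonlin},
\[
\sqrt\beta E_0+E_1\le C\Big(E_0+\beta^{-1/2}(E_0+E_1)+\sup_x\|\delta F(x,\cdot)\|_\beta+\|\delta\rho\|_\beta\Big).
\]
Since $C$ does not depend on $\beta$, the first two terms on the right are absorbed when $\beta$ is large.
\end{proof}

\subsection{Exponential convergence of the layer solution}

We first compare the two DtN maps on the exact solution. Set
\[
\varepsilon=e^{-L}+e^{-\pi\theta/h}.
\]

\begin{theorem}\label{dtn}
Let the solution $q$ of \eqref{nls} satisfy $({\rm H}_A)$ on $[0,T]$, and let $\theta$ be admissible for $A$. Then $(q,M(\cdot,\pm p_j))$ is an $A$-solution with source $f$, and at each end point its defect satisfies
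\[
\|\rho\|_{L^2(0,T)}\le C\Lambda\varepsilon,\qquad
\Lambda:=(1+T)^{1/2}+\|\dot g_0\|_{L^2(0,T)}+\|\dot g_1\|_{L^2(0,T)}.
\]
\end{theorem}

\begin{proof}
The bound $|M|\le1$ is Lemma \ref{pole}. By Theorem \ref{thm:tbc} and \eqref{tbcy},
\[
\rho=\frac{2e^{-i\theta}}\pi\Big(\int_\R Y(y)\,dy-h\sum_{|j|\le J}Y(jh)\Big),\qquad Y(y)=e^{-y}G(\cdot,\nu e^{-y}).
\]
For $|\Imag y|<\theta/2$ the points $\pm\nu e^{-y}$ lie in $S$. So $Y$ is holomorphic in this strip, with values in $L^2(0,T)$. For $p\in S$ with $|p|\le1$ we have $|G|\le C$. For $|p|\ge1$, \eqref{G}, \eqref{Rest} and Young's inequality give $\|G\|_{L^2(0,T)}\le C\Lambda|p|^{-2}$. Thus
\[
\|Y(y)\|_{L^2(0,T)}\le C\Lambda e^{-|\Rt y|}.
\]
By Lemma \ref{trap}, the infinite trapezoidal sum differs from the integral by at most $C\Lambda e^{-\pi\theta/h}$. The terms with $|j|>J$ contribute at most $C\Lambda e^{-L}$.
\end{proof}

We can now prove the main result.

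\begin{theorem}\label{main}
Fix $A>0$ and an angle $\theta$ that is admissible for $2A$. There are constants $C_*$ and $\gamma$, independent of $T,h,L$, with the following property. Suppose that
\begin{equation}\label{small}
C_*(1+T)^\gamma\varepsilon^{1/2}\le1,
\end{equation}
and that one of the following holds:

{\rm(a)} the solution $q$ of \eqref{nls} satisfies $({\rm H}_A)$ on $[0,T]$;

{\rm(b)} the solution $\tilde q$ of \eqref{layer} exists on $[0,T]$ and satisfies $({\rm H}_A)$ there.

\noindent Then $\tilde q$ exists on $[0,T]$, and
\begin{align}
\sup_{x\in\Om}\|(q-\tilde q)(x,\cdot)\|_{L^2(0,T)}&\le C_*(1+T)^\gamma\left(e^{-L}+e^{-\pi\theta/h}\right),\label{r1}\\
\max_{\overline\Om\times[0,T]}|q-\tilde q|&\le C_*(1+T)^\gamma\left(e^{-L}+e^{-\pi\theta/h}\right)^{1/2}.\label{r2}
\end{align}
\end{theorem}

\begin{proof}
Take $B=4A$, let $\beta$ be given by Theorem \ref{stab}, and put $\gamma=2\beta+1$. For large $C_*$, \eqref{small} implies \eqref{thick}. Let $\tau\le T$ be the supremum of the times up to which $\tilde q$ exists, both $q$ and $\tilde q$ satisfy $({\rm H}_{2A})$, and $|M_j^\pm|\le2$. Both solutions vanish near $t=0$, so $\tau>0$. By Lemma \ref{local}, $\tilde q$ exists beyond $\tau$. We apply the preceding results on $[0,\tau]$.

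\emph{Time derivatives.} Extend all functions by zero to $t<0$, and let $0<\eta\le1$. Since $a(t-\eta)^2\le2a(t)^2$ for $t\ge\eta$, the translate $\tilde q(\cdot,t-\eta)$, with the translated $M_j^\pm$, is a $B$-solution. Its source is $f(\cdot,t-\eta)$ and its defect is zero. Theorem \ref{stab} gives
\[
\tn{\tilde q-\tilde q(\cdot,\cdot-\eta)}\le C\eta.
\]
Letting $\eta\to0$, we obtain $\tn{\tilde q_t}\le C$.

The same argument applies to $q$ and its translate, regarded as $B$-solutions for an auxiliary layer $(h',L')$. Their defects tend to zero as $h'\to0$ and $L'\to\infty$, by Theorem \ref{dtn}, because $\Lambda$ is finite for the smooth function $q$. Passing to this limit first and then letting $\eta\to0$, we get $\tn{q_t}\le C$. In particular, $\Lambda\le C(1+T)^{\beta+1/2}$.

\emph{The error.} Let $u=q-\tilde q$. Theorems \ref{stab} and \ref{dtn} give $\tn{u}\le C(1+T)^{\beta+1/2}\varepsilon$. Removing the weights, we find
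\begin{align}
\sup_x\|u(x,\cdot)\|_{L^2(0,\tau)}+\|\pa_nu\|_{L^2(0,\tau)}&\le C(1+T)^{2\beta+1}\varepsilon,\label{e1}\\
\sup_x\|u_t(x,\cdot)\|_{L^2(0,\tau)}+\|\pa_nu_t\|_{L^2(0,\tau)}&\le C(1+T)^{\beta+1/2}.\notag
\end{align}
A function $v$ with $v(0)=0$ satisfies $\max|v|^2\le2\|v\|_{L^2}\|\dot v\|_{L^2}$. Hence, on $[0,\tau]$,
\begin{equation}\label{e2}
E:=\max|u|+\max|\pa_nu|\le C(1+T)^{3\beta/2+3/4}\varepsilon^{1/2}.
\end{equation}
By \eqref{dM} and $\xi e^{-c\xi^2r}\le Cr^{-1/2}$, we also have
\[
|M_j^\pm-M(\cdot,\pm p_j)|\le C(1+T)^{\lambda+1}E.
\]

\emph{Continuation.} Recall that $\beta\ge4$ and $\lambda+1\le\beta/2$. If $C_*$ is large, \eqref{small} therefore gives
\[
E\le\frac A{2(1+T)},\qquad|M_j^\pm-M(\cdot,\pm p_j)|\le\frac12.
\]
One of $q,\tilde q$ satisfies $({\rm H}_A)$, so both satisfy $({\rm H}_{3A/2})$ on $[0,\tau]$. Since $|M|\le1$, also $|M_j^\pm|\le3/2$. By continuity these improved bounds force $\tau=T$. Then \eqref{e1} and \eqref{e2} give \eqref{r1} and \eqref{r2}.
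\end{proof}

\begin{corollary}\label{cor}
Choose $h=\sqrt{\pi\theta/J}$. Under the assumptions of Theorem \ref{main},
\begin{equation}\label{rate}
\max_{\overline\Om\times[0,T]}|q-\tilde q|\le C(1+T)^\gamma e^{-c\sqrt N}.
\end{equation}
In the defocusing case $\kappa=1$, this has two unconditional consequences.

{\rm(i)} For all $V,k,f$ and every fixed $T$, there is $\theta$ for which the layer solutions converge uniformly to $q$ on $\overline\Om\times[0,T]$, at a root-exponential rate in $N$.

{\rm(ii)} Let $V=0$ and $k\equiv1$. For every $f$, and so for every initial datum in $C_c^\infty(\Om)$, there are $\theta$ and $C$ such that for all $T>0$ and $0<\epsilon<1/2$,
\[
N\ge C\log^2\frac{1+T}\epsilon\quad\Longrightarrow\quad\max_{\overline\Om\times[0,T]}|q-\tilde q|\le\epsilon.
\]
\end{corollary}

\begin{proof}
With this $h$ we have $\varepsilon=2e^{-\sqrt{\pi\theta J}}$, which gives \eqref{rate}. Part (i) follows because a smooth solution satisfies $({\rm H}_A)$ on a fixed interval for some $A$.

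For (ii) we need an $A$ that is independent of $T$. Once $f$ has vanished, $q$ solves the pure defocusing equation with Schwartz data. For such solutions Deift and Zhou \cite{DZ} proved the complete expansion
\[
q\sim e^{ix^2/4t-i\vartheta(x/t)\log t}\Big(\frac{u_1(x/t)}{t^{1/2}}+\sum_{n\ge2}\sum_{m=0}^{n-1}\frac{(\log t)^m}{t^{n/2}}u_{nm}(x/t)\Big),\qquad t\to\infty.
\]
It is uniform for bounded $x/t$, the coefficients are smooth, $\vartheta$ is real, and it may be differentiated term by term in $x$. On $\overline\Om$ it gives $q=O(t^{-1/2})$ and $q_x=O(t^{-3/2}\log t)$. So $({\rm H}_A)$ holds on $[0,\infty)$ for some $A$, and \eqref{small} and \eqref{r2} give the claim.
\end{proof}

\begin{remark}
Theorem \ref{main} shows that the thickness $L$ and the inverse grid size $1/h$ need only grow like $\log T$. Alternative (b) makes the estimate an a posteriori one: when the long-time behavior of $q$ is unknown, the bounds \eqref{H} can be checked on the layer solution.
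\end{remark}

\section{Conclusion}\label{sec4}

We have constructed a boundary condition for the cubic NLS equation that is local in time and converges on a fixed interval, with the exterior nonlinearity retained. It is obtained by a real stretching of the spectral variable in the Riccati equation of the exterior. For solutions with dispersive decay, its size is polylogarithmic in the final time and in the inverse of the tolerance.

The result has limits. It uses the integrability of the one-dimensional exterior equation. Large focusing solutions are not covered, since poles of $M$ may then cross the contour. For a nonintegrable interior, the long-time bound \eqref{H} is a hypothesis on the exact or the computed solution, and we have not derived it from the data. The angle in \eqref{adm} becomes very small when $A$ is large, and we have not tried to optimize it. Finally, the interior equation and the time variable are left continuous. Fully discrete schemes, and other integrable exteriors such as the sine-Gordon equation, remain to be studied.

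\appendix
\section{Laplace transform and quadrature}

The Laplace transform of $u$ is $\check u(s)=\int_0^\infty e^{-st}u(t)\,dt$. For functions with values in a Hilbert space, Parseval's identity reads
\[
\frac1{2\pi}\int_\R\|\check u(s_1+is_2)\|^2ds_2=\int_0^\infty e^{-2s_1t}\|u(t)\|^2dt.
\]

\begin{lemma}\label{causal}
Let $\mathcal R(s)$ be a holomorphic family of operators between Hilbert spaces, with $\|\mathcal R(s)\|\le C_0$ for $\Rt s\ge s_1$. If $e^{-s_1t}u\in L^2(0,\infty)$ and $\check v=\mathcal R\check u$, then for every $T$,
\[
\int_0^Te^{-2s_1t}\|v\|^2dt\le C_0^2\int_0^Te^{-2s_1t}\|u\|^2dt.
\]
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, the values of $u$ on $(T,\infty)$ do not affect $v$ on $(0,T)$. Replace them by zero and apply Parseval's identity.
\end{proof}

\begin{lemma}[{\cite[Theorem 5.1]{TW}}]\label{trap}
Let $Y$ be holomorphic in $|\Imag y|<d$ and tend to zero uniformly as $|\Rt y|\to\infty$. Suppose that $\int_\R|Y(y+ib)|\,dy\le C_0$ for all $|b|<d$. Then
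\[
\Big|\int_\R Y\,dy-h\sum_{j\in\mathbb Z}Y(jh)\Big|\le\frac{2C_0}{e^{2\pi d/h}-1}.
\]
\end{lemma}

The Hilbert-valued version follows by taking scalar products. Finally, a nonnegative unimodal function $\varphi$ on $\R$ satisfies
\begin{equation}\label{uni}
h\sum_{j\in\mathbb Z}\varphi(jh)\le\int_\R\varphi\,dy+h\max\varphi.
\end{equation}
In particular, for $h\le1$, $r>0$ and $n=1,2,3$,
\begin{equation}\label{sums}
h\sum_j\xi_j^ne^{-c\xi_j^2r}\le Cr^{-n/2}.
\end{equation}

\end{document}
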